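\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{quest}[thm]{Question}

\title{Double Youden rectangles from symmetric designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of which symmetric designs can be arranged as double Youden rectangles. A $k\times v$ rectangle of this kind contains one symmetric design on $v$ points and another on $k$ points. We prove that, with finitely many exceptions, any two symmetric designs with matching parameters occur in this way. This gives double Youden rectangles from all sufficiently large projective planes, projective spaces and Hadamard designs. When $v\equiv\pm1\pmod k$ we also obtain rectangles with any fixed number of further layers. The proof is by absorption, and we have not determined the exceptions.
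\end{abstract}
\maketitle

\section{Introduction}

Clarke~\cite{Clarke} and Preece~\cite{Preece66} studied how a second set of treatments can be added to an experiment laid out as a Youden square without destroying its balance. The best known design of this kind is Preece's arrangement of a pack of cards in four rows and thirteen columns~\cite{Preece82}, and Bailey~\cite{Bailey89} named the general object a ``double Youden rectangle''. Its definition involves two symmetric designs.

\begin{df}
Let $1\le k<v$. A \emph{symmetric design}, or $(v,k,\lambda)$-SBIBD, consists of $v$ points and $v$ blocks, such that every block has $k$ points, every point is in $k$ blocks, and every two points are in $\lambda$ common blocks. The trivial cases $k=1$ and $k=v-1$ are allowed.
\end{df}

\begin{df}
Let $v=nk+m$, where $n\ge1$ and $0<m<k$. A \emph{double Youden rectangle} (DYR) is a $k\times v$ array in which each position holds one of $v$ Latin letters and one of $k$ Greek letters, subject to the following conditions:
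\begin{itemize}
\item[DY1.] Each Latin letter occurs once in each row.
\item[DY2.] The sets of Latin letters in the columns are the blocks of a $(v,k,\lambda)$-SBIBD, the \emph{column design}.
\item[DY3.] Each Greek letter occurs once in each column.
\item[DY4.] Each Latin letter is paired once with each Greek letter.
\item[DY5.] Each Greek letter occurs $n$ or $n+1$ times in each row. The sets of Greek letters occurring $n+1$ times in the respective rows are the blocks of a $(k,m,\mu)$-SBIBD, the \emph{row design}.
\end{itemize}
\end{df}

An array of Latin letters satisfying DY1 and DY2 is a \emph{Youden square}, and Smith and Hartley~\cite{SH} showed that every symmetric design can be arranged as one. The corresponding problem for DYRs has remained open; see the surveys~\cite{Bailey17,Preece94}.

\begin{quest}\label{mainq}
Suppose that a $(v,k,\lambda)$-SBIBD and a $(k,m,\mu)$-SBIBD exist, where $v=nk+m$. Is there a $k\times v$ double Youden rectangle?
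\end{quest}

The second design is trivial when $v\equiv\pm1\pmod k$, so the question applies, for example, to every projective plane. The answer is negative for the sizes $3\times4$ and $3\times7$. Infinite families were constructed by Hedayat, Parker and Federer~\cite{HPF} and by Vowden~\cite{Vowden94,Vowden00}, and the known general results are as follows.

\begin{thm}[cf.~\cite{Preece94,Vowden94,Vowden00}]
There is a $k\times(k+1)$ DYR for every $k\ge4$, and a $k\times(2k+1)$ DYR for every odd prime power $k>5$.
\end{thm}

Further sizes have been found one at a time, often by computer, as in~\cite{PVP}. We know of no earlier infinite family with $v>2k+1$. Preece and Morgan~\cite{PM} considered \emph{multi-layered} Youden rectangles, which carry more than one alphabet of size $k$.

We will regard a DYR as a decomposition of a four-partite multigraph into cliques. General theorems on such decompositions were proved by Barber et al.~\cite{BKLOT} and Keevash~\cite{Keevash}, but they require parts of comparable size and large common neighbourhoods. Here $v/k$ may be almost $k$, and one of the bipartite graphs involved may have no $4$-cycle. We follow the scheme of \emph{refined absorption} of Delcourt and Postle~\cite{DP}, a version of which for complete tripartite graphs appears in~\cite{LP}. From~\cite{DP} we take the idea of one sparse absorber for all possible remainders, and that of replacing edges by ``fake edges''. The regularity boosting step goes back to Glock et al.~\cite{GKLO}. What has to be supplied is an absorber that fits into an arbitrary symmetric design. Ours uses only single edges, paths and cycles of the incidence graph.

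In this paper we answer Question~\ref{mainq} affirmatively for all sufficiently large $k$, with both designs prescribed (Theorem~\ref{existence}). Sect.~\ref{prelsect} contains the reformulation and the tools that we quote. In Sect.~\ref{abssect} we build the absorber as an abstract graph, and in Sect.~\ref{embsect} we embed it. In Sect.~\ref{decsect} we prove the decomposition theorem, and in Sect.~\ref{exsect} we deduce the existence results, including the multi-layered ones. Finally, Sect.~\ref{dssect} shows that the Youden square cannot be prescribed.

\section{Preliminaries}\label{prelsect}

Fix a $(v,k,\lambda)$-SBIBD with $k\ge2$. Let $\Gamma$ be its incidence graph, with the points $V_1$ and the blocks $V_2$ as vertex classes. The edges of $\Gamma$ are called \emph{flags}. We need only the following facts about the design.

\begin{thm}[cf.~\cite{BJL}]\label{incidence}
We have $\lambda(v-1)=k(k-1)$, and the incidence matrix $N$ satisfies $NN^T=N^TN=(k-\lambda)I+\lambda J$.
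\end{thm}

In particular $\lambda\ge1$ and $v\le k^2$. Let $P$ be the transition matrix of the simple random walk on $\Gamma$. It is symmetric and doubly stochastic.

\begin{lma}\label{bridge}
Let $z,z'$ be in the same class of $\Gamma$, let $\ell\ge4$ be even, and choose a walk of length $\ell$ from $z$ to $z'$ uniformly at random. If $s+s'\le\ell-3$, then the joint law of its first $s$ steps and its last $s'$ steps, the latter read backwards, is at most twice that of two independent random walks from $z$ and $z'$.
\end{lma}
\begin{proof}
Since $NN^TN=(k-\lambda)N+\lambda kJ$, the entries of $P^3$ between opposite classes lie in $[\lambda/k^2,2\lambda/k^2]$. By averaging, so do all entries of $P^j$, $j\ge3$, that are not zero for reasons of parity. The ratio of the two laws is of the form $P^{\ell-s-s'}(w,w')/P^\ell(z,z')$, which is at most $2$.
\end{proof}

We now describe the graph to be decomposed.

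\begin{constr}\label{host}
Let $t\ge2$, and let $V_3,\dots,V_{t+2}$ be disjoint $k$-sets, whose elements are called \emph{colours}. For colours $i,j$ in different sets let $M_{ij}=M_{ji}\in\{\lfloor v/k\rfloor,\lceil v/k\rceil\}$, where $\sum_{j\in V_c}M_{ij}=v$ whenever $c\ge3$ and $i\notin V_c$. Let $G$ have the parts $V_1,\dots,V_{t+2}$. Its edges are the flags, one edge from each colour to each vertex of $\Gamma$, and $M_{ij}$ parallel edges between $i$ and $j$.
\end{constr}

Note that $v/2k\le M_{ij}\le2v/k$, and that there are $vk$ edges between any two parts. A \emph{cell} is a set of $r=\binom{t+2}2$ edges forming a complete graph with one vertex in each part. A graph is \emph{decomposable} if its edges can be partitioned into cells. Put
$$D=k^t(v/k)^{\binom t2}.$$
We call $G$ \emph{nearly regular} if every edge lies in $(1\pm k^{-1/2})D$ cells.

\begin{lma}\label{translate}
Let $t=2$ and $v=nk+m$, and let $M-nJ$ be the incidence matrix of a $(k,m,\mu)$-SBIBD. Then $G$ is nearly regular. If $G$ is decomposable, then there is a DYR having the two given designs as column design and row design.
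\end{lma}
\begin{proof}
As all line sums of $M$ are $v$, every edge lies in exactly $vk=D$ cells. Regard $V_1,V_2,V_3,V_4$ as the Latin letters, columns, rows and Greek letters. For each cell $\{x,y,i,j\}$ of a decomposition, write $x$ and $j$ in row $i$ and column $y$. Every position is filled once, because every edge between $V_2$ and $V_3$ is used once. The other five pairs of parts give DY1--DY5.
\end{proof}

From now on $t$ is fixed and $k$ is large. Implied constants depend only on $t$. The letter $\Lambda$ stands for a quantity bounded by a fixed power of $\log k$, and may change from one occurrence to the next. Graphs may have parallel edges, and $|S|$ is the number of edges of $S$. We add and subtract graphs as formal sums of edges, obtaining \emph{weighted graphs}. The degree of a vertex towards a part is the total weight of its edges to that part.

\begin{df}
A weighted $(t+2)$-partite graph is \emph{divisible} if each vertex $z$ has the same degree, written $\deg(z)$, towards each of the other $t+1$ parts.
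\end{df}

Cells and $G$ are divisible, and so are linear combinations of divisible graphs. In a divisible graph the total weight between two parts is the same for all pairs of parts.

\begin{df}
A \emph{test set} is either the set of all edges of $G$ from one vertex to one other part, or the set of $k$ edges joining a colour to the neighbours in $\Gamma$ of one vertex of $\Gamma$. A subgraph of $G$ is \emph{$p$-sparse} if it contains at most a proportion $p$ of every test set. A probability distribution on edges is \emph{flat} if it is at most twice a convex combination of uniform distributions on test sets.
\end{df}

There are $O(k^3)$ test sets, each of size $k$ or $v$. A flat distribution gives mass at most $2/k$ to an edge and at most $2p$ to a $p$-sparse graph.

By a \emph{standard random cell} we mean one obtained by choosing a flag and one colour from each of $V_3,\dots,V_{t+2}$, uniformly and independently, and then choosing uniformly among parallel edges.

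\begin{lma}\label{codegree}
Two distinct edges of $G$ lie in $O(D/k)$ common cells. If $S$ is $p$-sparse and $\tau$ is an edge, then $O(pD)$ cells through $\tau$ contain an edge of $S$ other than $\tau$.
\end{lma}
\begin{proof}
A standard random cell equals any given cell with probability $\Theta(1/(vkD))$, and contains $\tau$ with probability $\Theta(1/(vk))$. Given that it contains $\tau$, its edge between any other pair of parts has a flat distribution. (The second kind of test set is needed when $\tau$ joins a colour $i$ to one end of the flag, and the other edge joins $i$ to the other end.) Both claims follow.
\end{proof}

Besides the inequalities of Chernoff and Janson~\cite{JLR}, we use two probabilistic results. The first is the Lov\'asz local lemma, with the weight of each event taken to be twice its probability.

\begin{lma}[cf.~{\cite[Theorem 1.1]{HSS}}]\label{LLL}
Consider finitely many events determined by independent random variables, each event depending on at most $12$ variables. Suppose that, for each variable, the probabilities of the events depending on it sum to at most $1/100$. Then with positive probability none of the events occurs. Conditioning on this multiplies the probability of any event depending on $s$ variables by at most $2^s$.
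\end{lma}

The second is the case $\delta=1/2$ of a theorem of Ehard, Glock and Joos.

\begin{thm}[{\cite[Theorem 1.2]{EGJ}}]\label{nibble}
Let $r\ge2$ and $\varepsilon=1/(100r^2)$, and let $\Delta$ be sufficiently large. Let $\mathcal H$ be an $r$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\varepsilon^2})$ edges. Suppose that we are given at most $\exp(\Delta^{\varepsilon^2})$ non-negative functions $\omega$ on its edges, each with total weight $\omega(\mathcal H)\ge\Delta^{3/2}\max\omega$. Then $\mathcal H$ has a matching $\mathcal M$ such that $\omega(\mathcal M)=(1\pm\Delta^{-\varepsilon})\omega(\mathcal H)/\Delta$ for each of these functions.
\end{thm}

\section{Absorbers}\label{abssect}

In this section we construct, for a given subgraph $R$ of $G$, a graph $A$ such that $A+L$ is decomposable for every divisible subgraph $L$ of $R$. For the moment $A$ will not lie in $G$. The vertices of $G$ are called \emph{roots}, and we freely introduce \emph{new} vertices, each assigned to one of the parts $1,\dots,t+2$. Any edge between parts $1$ and $2$ is still called a flag, and any vertex in another part a colour.

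Put $\ell=2t+6$. A \emph{thread} is a path or cycle of $\ell$ flags. In a cycle one vertex is regarded as both ends. The vertices other than the ends are \emph{inner}.

\begin{constr}\label{switchconstr}
Let $i,i'$ be distinct colours in part $c$, and let $z,z'$ be distinct vertices in part $a\ne c$. Take a thread $e_1,\dots,e_\ell$. If $a\le2$ it is a path from $z$ to $z'$ with new inner vertices, and otherwise it is a cycle of new vertices. Extend each $e_s$ to a cell as follows.
\begin{enumerate}
\item In part $c$ use $i$ for odd $s$ and $i'$ for even $s$.
\item For each part $b\ge3$ other than $c$, pair $e_s$ with $e_{s+2b-3}$ for all odd $s$, with indices modulo $\ell$. Give each pair a new common colour in part $b$.
\item If $a\ge3$, modify one of the pairs for $b=a$: give its odd member the colour $z$ and its even member the colour $z'$.
\end{enumerate}
\end{constr}

\begin{lma}\label{switch}
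The cells of Construction~\ref{switchconstr} sum to $T+zi+z'i'$, where $T$ is a simple graph each of whose edges has an end introduced by the construction. The graph $T+zi'+z'i$ is also decomposable.
\end{lma}
\begin{proof}
Two of the cells share a vertex of the thread only if their indices differ by $\pm1$ modulo $\ell$, and a colour in part $c$ only if the indices have the same parity. They share a colour in part $b\ne c$ only if the even index exceeds the odd one by $2b-3\in\{3,5,\dots,\ell-5\}$ modulo $\ell$. These possibilities exclude one another, so two cells have at most one common vertex and the sum is simple. Its only edges among $z,z',i,i'$ are $zi$ and $z'i'$.

Now interchange $i$ and $i'$ in all the cells. Every vertex other than $z,z',i,i'$ lies in one odd and one even cell, so it is joined to both $i$ and $i'$ before and after the interchange. Hence the only change is that $zi+z'i'$ becomes $zi'+z'i$.
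\end{proof}

With these switches we can absorb any single divisible graph.

\begin{lma}\label{single}
Let $S$ be a divisible simple graph. There is a simple graph $T_S$ with $O(|S|)$ edges, each having an end outside $S$, such that $T_S$ and $T_S+S$ are decomposable. The flags of $T_S$ consist of disjoint single flags with both ends outside $S$, together with threads whose inner vertices lie outside $S$ and on no further flags.
\end{lma}
\begin{proof}
Extend each flag $e$ of $S$ to a cell $C_e$ with new colours. For each part $c\ge3$, the degrees of the colours of $S$ in that part sum to the number of flags of $S$. So we can assign to each flag $e$ a colour $i(e,c)$ of $S$ in part $c$, using each colour $i$ exactly $\deg(i)$ times. Let $K_{e,c}$ be a cell consisting of the colour of $C_e$ in part $c$ and $t+1$ new vertices. Let $K'_{e,c}$ be obtained from it by replacing that colour by $i(e,c)$. Then
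$$U=S-\sum_eC_e+\sum_{e,c}(K_{e,c}-K'_{e,c})$$
has no flags, and all its degrees are zero. Its negative part $U^-$ consists of the edges of the $C_e$ other than flags, and the edges of the $K'_{e,c}$ at $i(e,c)$. Thus $U^-$ is simple, each of its edges has an end outside $S$, and none is parallel to an edge of a $K_{e,c}$.

Between any two parts, $U$ splits into cycles whose edges are alternately positive and negative. Write such a cycle as $\sum_s(z_si_s-z_{s+1}i_s)$, with cyclic indices and with the $i_s$ colours. Take a new colour $i^*$ in the part of the $i_s$. The cycle is the sum over $s$ of the signed $4$-cycles
$$(z_si_s+z_{s+1}i^*)-(z_{s+1}i_s+z_si^*).$$
Altogether we obtain $U=\sum_h(Z_h^+-Z_h^-)$, a sum of $O(|S|)$ signed $4$-cycles. Here $\sum_hZ_h^-$ consists of $U^-$ and one copy of each edge $z_si^*$, so it is simple.

By Lemma~\ref{switch} there are graphs $T_h$, each with its own new vertices, such that $T_h+Z_h^+$ and $T_h+Z_h^-$ are decomposable. Put
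$$T_S=\sum_{e,c}K_{e,c}+\sum_h(T_h+Z_h^-).$$
This graph is simple and decomposable, and
$$T_S+S=\sum_eC_e+\sum_{e,c}K'_{e,c}+\sum_h(T_h+Z_h^+)$$
is decomposable too. Its flags are those of the $K_{e,c}$ and the threads of the $T_h$.
\end{proof}

There are far too many graphs $L$ to treat each one separately, so we will express them all by a short list of small graphs. This is done in the $d$-dimensional cube $Q_d$. A \emph{circulation} is a flow that is conserved at every vertex, and we identify a closed walk with the circulation it defines. Part (a) below is the routing argument of Bene\v s~\cite{Benes}.

\begin{lma}\label{cube}
\begin{enumerate}
\item[(a)] Let $\pi$ be a bijection between two sets of vertices of $Q_d$. There are walks from $u$ to $\pi(u)$, one for each $u$ and of length at most $2d$, which together traverse each edge at most four times.
\item[(b)] Let $b$ be a positive integer. An integer circulation on $Q_d$ with absolute values at most $b$ is an integer combination of the boundaries of the two-dimensional faces, with coefficients of absolute value at most $2b$.
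\end{enumerate}
\end{lma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Write $Q_d=Q_{d-1}\times\{0,1\}$.

(a) Form a bipartite multigraph on two copies of the vertex set of $Q_{d-1}$ by joining the projection of each $u$ to that of $\pi(u)$. Its degrees are at most $2$, so its edges have a proper colouring by $0$ and $1$. The walk from $u$ steps, if necessary, into the half named by its colour. It is routed inside that half by induction, and then steps, if necessary, to $\pi(u)$. An edge between the halves is used at most twice as a first step and at most twice as a last step.

(b) Let $f_0,f_1$ be the restrictions of the circulation to the two halves, viewed on $Q_{d-1}$. Then $f_0+f_1$ is a circulation. By the integrality theorem for flows, $(f_0+f_1)/2$ can be rounded, up or down on each edge, to an integer circulation $f_0'$. Put $f_1'=f_0+f_1-f_0'$. Both $f_0'$ and $f_1'$ have absolute values at most $b$. For each edge $e$ of $Q_{d-1}$, subtract $(f_0-f_0')(e)$ times the boundary of the face $e\times\{0,1\}$. The result is a circulation with restrictions $f_0'$ and $f_1'$. As these are themselves circulations, it vanishes on the edges between the halves. Now apply induction in each half. Every face is used only once.
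\end{proof}

We write $e_H(z)$ for the number of edges of a graph $H$ at $z$.

\begin{lma}\label{filling}
Let $H$ be a non-empty loopless graph without isolated vertices, and let $d=\lceil\log_2(4|H|)\rceil$. One can add to $H$ a copy of $Q_d$ and some edges joining it to $H$, and find a list of $O(d^2|H|)$ closed walks of length $O(d)$, with the following properties.
\begin{enumerate}
\item[(a)] Every circulation on $H$ with values in $\{0,\pm1\}$ is the sum of a sublist.
\item[(b)] A vertex of $Q_d$ lies on $O(d^2)$ of the walks, and a vertex $z$ of $H$ on $O(d\,e_H(z))$ of them.
\item[(c)] Each edge $f$ of $H$ lies on two of the walks, whose only vertices in $H$ are the ends of $f$. All other walks contain at most one vertex of $H$.
\end{enumerate}
\end{lma}
\begin{proof}
Choose disjoint subcubes $Q(z)$ of $Q_d$, where $Q(z)$ has at least $e_H(z)$ and fewer than $2e_H(z)$ vertices. This is possible because the sizes are powers of two with sum at most $2^d$. Join $z$ to every vertex of $Q(z)$ by a \emph{spoke}, and give each edge at $z$ its own \emph{port} in $Q(z)$. By Lemma~\ref{cube}(a), applied once for all edges of $H$, join the two ports of each edge $f$ by a walk. Together with $f$ and two spokes this forms a closed walk $\gamma_f$.

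The list consists of the following, each taken in both directions: one copy of each $\gamma_f$, four copies of each triangle formed by a vertex $z$ and an edge of $Q(z)$, and sixteen copies of each face boundary. Properties (b) and (c) and the bounds on the size are immediate.

Given a circulation as in (a), subtract walks $\pm\gamma_f$ to make it vanish on $H$. The flow on an edge of the cube is now at most $4$. The spokes at $z$ carry $0$ or $\pm1$, with total zero. Match the spokes carrying flow out of $z$ with those carrying flow into $z$, and join their ports inside $Q(z)$ by Lemma~\ref{cube}(a). Subtracting the triangles along these walks clears the spokes, and uses each triangle at most four times. There remains a circulation on $Q_d$ with absolute values at most $8$, and Lemma~\ref{cube}(b) applies.
\end{proof}

Fix a non-empty subgraph $R$ of $G$.

\begin{df}
A list of integer-weighted graphs without isolated vertices is \emph{thin} if each member has total absolute weight at most $\Lambda$, each new vertex lies in at most $\Lambda$ members, and each member can be given an edge of $R$ as its \emph{home} in such a way that
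\begin{enumerate}
\item every root in a member is an end of its home;
\item every edge of $R$ is the home of at most $\Lambda$ members.
\end{enumerate}
\end{df}

\begin{lma}\label{network}
There is a thin list $\mathcal N$ of divisible graphs such that every divisible subgraph $L$ of $R$ is the sum of a sublist, and every edge occurs in at most $\Lambda$ members. Here parallel edges are regarded as distinct.
\end{lma}
\begin{proof}
We first correct the degrees. Let $d=\lceil\log_2(2|R|)\rceil=O(\log k)$, and label the edges of $R$ by distinct vertices of $Q_d$. For each vertex $u$ of $Q_d$ take a cell $B_u$ on new vertices $u_1,\dots,u_{t+2}$, where $u_a$ is in part $a$. For $z$ in part $a$, let $B_u[z]$ be the cell in which $u_a$ is replaced by $z$. Adding $B_u[z]-B_u$ moves one unit of degree from $u_a$ to $z$. Let $\mathcal N_1$ consist of $(t+2)(4d+1)$ copies of each of
\begin{itemize}
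\item $B_u$ and $-B_u$;
\item $B_u[w_a]$, where $w$ is adjacent to $u$ and $1\le a\le t+2$;
\item $B_u[z]$, where $z$ is an end of the edge of $R$ labelled $u$.
\end{itemize}
Each copy is given its own edges, parallel to those of the other copies.

Let $L\subseteq R$ be divisible. For each part $a$ choose another part, and let $X_a$ be the set of labels of the edges of $L$ between these two. All $X_a$ have the same size. Start with $\sum_{u\in X_1}B_u$. For each $a$, join $X_1$ to $X_a$ by the walks of Lemma~\ref{cube}(a), and add $B_u[w_a]-B_u$ for every step from $u$ to $w$. Then add $B_u[z]-B_u$ for every $u\in X_a$, where $z$ is the end in part $a$ of the edge labelled $u$. The result $\Sigma$ is the sum of a sublist of $\mathcal N_1$, and has the same degrees as $L$.

Let $H$ consist of $R$ and all edges of the members of $\mathcal N_1$. Then $L-\Sigma$ is a weighting of $H$ by $0$ and $\pm1$ with all degrees zero. For $a<b$, orient the edges of $H$ between parts $a$ and $b$ from $a$ to $b$. On these edges $L-\Sigma$ is a circulation, and we apply Lemma~\ref{filling} to the graph they form. Put the added cube in part $a$, and subdivide each edge inside part $a$ by a new vertex in part $b$. A closed walk then becomes a weighted graph with all degrees zero, a step from $a$ to $b$ counting $+1$ and a step from $b$ to $a$ counting $-1$. Let $\mathcal N$ consist of $\mathcal N_1$ and these graphs, for all $a<b$. Then $L$ is the sum of a sublist of $\mathcal N$.

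We have $|H|\le\Lambda|R|$ and $e_H(z)\le\Lambda e_R(z)$ for roots $z$, while $e_H(u)\le\Lambda$ for new vertices $u$. By Lemma~\ref{filling}, there are at most $\Lambda|R|$ members, each of total absolute weight at most $\Lambda$. A new vertex lies in at most $\Lambda$ of them, and a root $z$ in at most $\Lambda e_R(z)$. The only members with two roots are the $\pm\gamma_f$ with $f\in R$, and these get the home $f$. Distribute the members with the single root $z$ evenly over the edges of $R$ at $z$, and those without roots evenly over $R$. Thus $\mathcal N$ is thin. Finally, an edge occurring in a member either has a new end, or is an edge $f$ of $R$ and occurs only in $\pm\gamma_f$.
\end{proof}

The next definition collects the properties needed for embedding.

\begin{df}
A \emph{template over $R$} is a simple graph $A$, with no edge between two roots, satisfying the following two conditions:
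\begin{itemize}
\item[T1.] Each new vertex is either \emph{free}, a \emph{leaf}, or an inner vertex of exactly one of a specified set of threads. New colours are free. Each leaf is joined by a flag to its \emph{parent}, which is a root or a free vertex. No end of a thread is an inner vertex, and every flag lies on a thread or joins a leaf to its parent.
\item[T2.] $A$ is the union of a thin list of subgraphs, called \emph{pieces}. A piece contains the parent of each of its leaves, and the whole thread of each of its inner vertices.
\end{itemize}
\end{df}

\begin{thm}\label{omni}
There is a template $A$ over $R$ such that $A+L$ is decomposable for every divisible subgraph $L$ of $R$, including the empty one.
\end{thm}
\begin{proof}
Write each member of the list $\mathcal N$ of Lemma~\ref{network} as a sum of at most $\Lambda$ terms $\pm f$, where $f$ is an edge, and call these terms \emph{occurrences}. For each occurrence $o$ of an edge $f=zz'$ we define a graph $F_o$, using its own new vertices.
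\begin{itemize}
\item If $o$ is positive, extend $f$ to a cell with new vertices, and delete $f$. Then $F_o+f$ is a cell.
\item If $o$ is negative, take a cell of new vertices, with $u$ and $u'$ in the parts of $z$ and $z'$ respectively. Delete $uu'$, and add $zu'$ and $uz'$. Then $F_o-f$ is divisible.
\end{itemize}
Let $\mathcal S$ consist of the graphs $S_g=\sum_{o\text{ in }g}F_o$ for $g\in\mathcal N$, and the graphs $F_o+F_{o'}$ for all pairs of a positive and a negative occurrence of the same edge. All of these are simple and divisible; for $S_g$ this is because $S_g+g$ and $g$ are divisible. Using Lemma~\ref{single}, with separate new vertices for each $S$, put
$$A=\sum_oF_o+\sum_{S\in\mathcal S}T_S.$$

Let $L\subseteq R$ be divisible. Write it as the sum of a sublist of $\mathcal N$, and call the members of this sublist and their occurrences \emph{active}. For an edge $f$, the number of active positive occurrences minus the number of active negative ones is $1$ if $f\in L$ and $0$ otherwise. Pair them off as far as possible. Then $L+\sum_oF_o$ is partitioned into the graphs $S_g$ for inactive $g$, the graphs $F_o+F_{o'}$ for the pairs, and one cell $F_o+f$ for each $f\in L$. For each $S\in\mathcal S$ in this partition decompose $T_S+S$, and for every other $S$ decompose $T_S$. This decomposes $A+L$.

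It remains to check that $A$ is a template. It is simple, and all its edges have a new end. Each flag of an $F_o$ has an end which was introduced with $F_o$ and lies on no other flag of $F_o$. Declare one such end a leaf, with the other end of the flag as its parent. Do the same for the single flags of the $T_S$. Specify the threads of the $T_S$, and let all remaining new vertices be free. Then T1 holds.

As pieces take the graphs $S+T_S$ for $S\in\mathcal S$. They contain the required parents and threads. The piece arising from $S_g$ gets the home of $g$, and that arising from $F_o+F_{o'}$ gets the home of the member containing $o$. Every $F_o$ lies in at most $\Lambda$ pieces, since every edge has at most $\Lambda$ occurrences. So the list of pieces is thin because $\mathcal N$ is.
\end{proof}

\section{Embedding}\label{embsect}

An \emph{embedding} of a template $A$ in $G$ is a homomorphism $\phi$ which preserves the parts, fixes the roots and is injective on edges. It need not be injective on vertices, since cells are mapped to cells in any case.

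\begin{thm}\label{embed}
Fix $\gamma>0$ and let $k^{-1/2}\le p\le k^{-\gamma}$. Let $R$ be $p$-sparse and let $A$ be a template over $R$. If $k$ is sufficiently large, then $A$ has an embedding in $G-R$ whose image is $\Lambda p$-sparse.
\end{thm}
\begin{proof}
Define a random homomorphism $\phi$ from $A$ to $G$ as follows. A free vertex goes to a uniformly random vertex of its part. A leaf goes to a uniformly random neighbour in $\Gamma$ of the image of its parent. A thread goes to a uniformly random walk of length $\ell$ between the images of its ends. An edge between two colours goes to a uniformly random edge between their images. We use one independent random variable for each of these choices. The image of an edge depends on at most six variables, and by T2 each variable affects at most $\Lambda$ edges.

Assign each edge $h$ of $A$ to a piece containing it, and give $h$ the home of that piece. Every vertex and flag of a thread is within $\ell/2\le\ell-3$ steps of one of its ends. Hence, by Lemma~\ref{bridge}, the law of $\phi(h)$ is at most twice the law of one of the following:
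\begin{enumerate}
\item a uniformly random edge between two given parts;
\item the $s$th edge, $s\ge1$, of a random walk in $\Gamma$ from a root $z$;
\item the edge from the end of an $s$-step walk from a root $z$, $s\ge0$, to an independent uniformly random colour in a given part;
\item a uniformly random edge from a root colour $i$ to a given part;
\item the edge from a root colour $i$ to the end of an $s$-step walk from a root $z$, $s\ge1$.
\end{enumerate}
Here $s\le\ell$, and the roots mentioned are ends of the home of $h$. In (5) we have $s\ge1$ because no edge of $A$ joins two roots. In every case the law of $\phi(h)$ is flat, so
\begin{equation}\label{e1}
\Pr(\phi(h)\in R)\le2p.
\end{equation}

Next we claim that every edge $\tau$ of $G$ satisfies
\begin{equation}\label{e2}
\sum_{h\in A}\Pr(\phi(h)=\tau)\le\Lambda p.
\end{equation}
Each edge of $R$ is the home of at most $\Lambda$ edges $h$. As $R$ is $p$-sparse, there are at most $\Lambda pvk$ edges $h$ in all. At most $\Lambda pk$ of them have their home at a given vertex of $\Gamma$, and at most $\Lambda pv$ at a given colour. So (1) and (4) contribute at most $\Lambda p$. In (2) and (3), for fixed $s$, the probabilities of obtaining $\tau$ from the different roots $z$ sum to at most $2/k$, since $P$ is doubly stochastic. These cases therefore also contribute at most $\Lambda p$. In (5) the home is the edge $zi$. For $\tau=wi$ and fixed $s$, the contribution is at most
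$$\Lambda\sum_{z:\,zi\in R}P^s(z,w)=\Lambda\sum_{z:\,zi\in R}P^s(w,z)\le\Lambda p,$$
as we see by conditioning on the first $s-1$ steps from $w$ and using a test set of the second kind. This proves~\eqref{e2}.

We also claim that distinct edges $h,h'$ satisfy
\begin{equation}\label{e3}
\Pr(\phi(h)=\phi(h'))\le2/k.
\end{equation}
We may assume that they join the same two parts. As $A$ is simple, they have distinct ends $u,u'$ in one part, and we may assume that these are not both roots. Suppose first that $u,u'$ are not inner vertices of the same thread. Then one of them, say $u$, is placed by a variable on which $\phi(u')$ does not depend. Given all other variables, $\phi(u)$ takes each value with probability at most $2/k$. Suppose instead that $u,u'$ are inner vertices of one thread. They cut it into three segments, one of length at least $3$. By Lemma~\ref{bridge}, at the cost of a factor $2$ we may replace the rest of the thread by independent random walks from its two ends. Then $u$ and $u'$ have the same image with probability at most $1/k$. This proves~\eqref{e3}.

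Apply Lemma~\ref{LLL} to the events $\phi(h)\in R$ and $\phi(h)=\phi(h')$. Fix $h$. At most $\Lambda$ edges $h'$ share a variable with $h$, and for these we use~\eqref{e3}. For the others $\phi(h')$ is independent of $\phi(h)$, so the sum of the probabilities is at most $\Lambda p$ by~\eqref{e2}. Together with~\eqref{e1}, this shows that the events depending on any one variable have total probability at most $\Lambda p=o(1)$. We may thus condition on none of them occurring, and then $\phi$ is an embedding in $G-R$.

Finally, partition the edges of $A$ greedily into at most $\Lambda$ classes, in each of which no two edges share a variable. Fix a class and a test set $T$. By~\eqref{e2}, before conditioning the expected number of edges of the class mapped into $T$ is at most a number $\nu=\Lambda p|T|\ge\sqrt k$. By Lemma~\ref{LLL}, after conditioning the probability that at least $s$ of them are mapped into $T$ is at most $(64\nu)^s/s!$. For $s=\lceil400\nu\rceil$ this is less than $2^{-\sqrt k}$. A union bound over all classes and test sets completes the proof.
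\end{proof}

\section{Decompositions}\label{decsect}

Removing the absorber disturbs the regularity of $G$ too much for a direct use of Theorem~\ref{nibble}. We repair this by weighting the cells.

\begin{lma}\label{inverse}
Let $\xi$ be a divisible real weighting of $G$ with $|\xi|\le1$ on every edge. Then $\xi=\sum_Bw(B)B$, where $B$ runs over the cells of $G$ and $|w(B)|=O(1/D)$.
\end{lma}
\begin{proof}
Degrees in this proof refer to $\xi$. Let $\kappa$ be the average of $\xi$ over the edges between any two parts. For a colour $i$ define a function on the vertices of $\Gamma$ by
$$\rho_i(z)=\xi(zi)-\deg(z)/k.$$
By divisibility, $\sum_{i\in V_c}\rho_i=0$ for each $c\ge3$, and $\rho_i$ has the same mean $\bar\rho_i=\deg(i)/v-\kappa$ on $V_1$ and on $V_2$. By Theorem~\ref{incidence}, on functions with mean zero on both classes $P^2$ acts as the scalar $\theta=(k-\lambda)/k^2\le1/k$. Hence
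$$\alpha_i=\tfrac12\bar\rho_i+(1-\theta)^{-1}(I-P)(\rho_i-\bar\rho_i)$$
satisfies $(I+P)\alpha_i=\rho_i$. It has mean $\bar\rho_i/2$ on both classes, and $\sum_{i\in V_c}\alpha_i=0$. For an edge $\sigma$ between colours $i$ and $j$ put
$$\beta(\sigma)=\frac{kM_{ij}}v\,\xi(\sigma)-\bar\rho_i-\bar\rho_j-\kappa.$$
For a cell $B$ with flag $xy$ put
$$\psi(B)=\xi(xy)+\sum_i\bigl(\alpha_i(x)+\alpha_i(y)\bigr)+\sum_\sigma\beta(\sigma),$$
where $i$ runs over the colours of $B$ and $\sigma$ over the edges of $B$ between them. All terms are $O(1)$.

Let $B$ be a standard random cell. Given one end $i$ of its edge $\sigma$ between two specified colour parts, the mean of $\beta(\sigma)$ is $\deg(i)/v-\bar\rho_i-\kappa=0$. The mean of $\psi(B)$, given that $B$ contains a certain edge, is therefore
\begin{align*}
&\xi(xy)&&\text{for a flag }xy,\\
&\deg(z)/k+\alpha_i(z)+(P\alpha_i)(z)=\xi(zi)&&\text{for an edge }zi,\ z\in V_1\cup V_2,\\
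&\kappa+\bar\rho_i+\bar\rho_j+\beta(\sigma)=kM_{ij}\xi(\sigma)/v&&\text{for an edge $\sigma$ between colours }i,j.
\end{align*}
The edge lies in $B$ with probability $1/(vk)$ in the first two cases, and $1/(k^2M_{ij})$ in the third. So we can take $w(B)=vk\Pr(B)\psi(B)$, which is $O(1/D)$.
\end{proof}

\begin{lma}\label{boost}
Let $G$ be nearly regular, and let $G'$ be a divisible subgraph such that $G-G'$ is $\delta$-sparse, where $\delta=o(1)$. Then $G'=\sum_Bw(B)B$, where $B$ runs over the cells of $G'$ and $w(B)=(1+o(1))/D$.
\end{lma}
\begin{proof}
Start with weight $1/D$ on every cell of $G'$. The error $\xi=G'-\sum_Bw(B)B$ is divisible and supported on $G'$, and $\|\xi\|_\infty=o(1)$ by Lemma~\ref{codegree}. Express $\xi$ by Lemma~\ref{inverse}, and add the resulting weights to $w$, but only on the cells of $G'$. The new error is again divisible and supported on $G'$. At an edge of $G'$ it is the total weight of the omitted cells through that edge, and by Lemma~\ref{codegree} this is $O(\delta\|\xi\|_\infty)$. On repeating the step, the errors tend to zero geometrically, and the total change in each weight is $o(1/D)$.
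\end{proof}

We can now prove the decomposition theorem.

\begin{thm}\label{decomp}
For every $t\ge2$ there is a $k_0(t)$ such that, for $k\ge k_0(t)$, every nearly regular graph $G$ given by Construction~\ref{host} is decomposable.
\end{thm}
\begin{proof}
Put $\varepsilon=1/(100r^2)$ and $p=k^{-\varepsilon/r}$. Form $R_0$ by choosing each edge of $G$ independently with probability $p$. By Chernoff's inequality, with high probability $R_0$ is $2p$-sparse. Call a cell through an edge $\tau$ \emph{reserved for $\tau$} if all its other edges lie in $R_0$. The expected number of these is at least $p^{r-1}D/2$. By Lemma~\ref{codegree}, a cell through $\tau$ shares a second edge with only $O(D/k)$ cells through $\tau$. So by Janson's inequality, the probability that fewer than $p^{r-1}D/4$ cells are reserved for $\tau$ is $\exp(-\Omega(p^{r-1}k))$. Fix a $2p$-sparse $R_0$ for which every edge has at least $p^{r-1}D/4$ reserved cells.

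Extend every $f\in R_0$ to a cell with new vertices, and delete $f$. These graphs are the pieces of a template over $R_0$, in which each flag joins a leaf to its parent. Embed it by Theorem~\ref{embed}, and let $R$ be the union of $R_0$ and the image. Then $R$ is decomposable and $\Lambda p$-sparse. Next take the template over $R$ given by Theorem~\ref{omni}, and embed it by Theorem~\ref{embed}. We obtain a $\Lambda p$-sparse graph $A'\subseteq G-R$ such that $A'+L$ is decomposable for every divisible $L\subseteq R$. In particular $A'$ is divisible, and hence so is $G'=G-R-A'$.

Let $w$ be the weighting of the cells of $G'$ given by Lemma~\ref{boost}. Keep each cell $B$ independently with probability $kw(B)$, which is less than $1$ since $D\ge k^2$. The kept cells form an $r$-uniform hypergraph $\mathcal H$ whose vertices are the edges of $G'$. Its expected degrees are $k$, and its expected codegrees are $O(1)$ by Lemma~\ref{codegree}. By Chernoff's inequality we may assume that all degrees are $k\pm k^{2/3}$ and all codegrees are at most $k^{1/2}$.

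Apply Theorem~\ref{nibble} with $\Delta=k+k^{2/3}$ and the functions $\omega_T(B)=|B\cap T|$, one for each test set $T$. This is allowed, since
$$\omega_T(\mathcal H)\ge(k-k^{2/3})|T\cap G'|\ge k^2/4.$$
We obtain edge-disjoint cells of $G'$ which cover all but a proportion $2k^{-\varepsilon}=2p^r$ of every $T\cap G'$. So the graph $E$ of uncovered edges of $G'$ is $2p^r$-sparse.

For each $\tau\in E$ choose, independently and uniformly, a cell reserved for $\tau$. Two of these cells can share an edge only in $R_0$. By Lemma~\ref{codegree}, the expected number of chosen cells through a given edge of $R_0$ is
$$\frac{O(p^rD)}{p^{r-1}D/4}=O(p).$$
For each $\tau$, the probabilities that its cell shares an edge with each of the other chosen cells therefore sum to $O(p)$. By Lemma~\ref{LLL} the cells can be chosen edge-disjoint.

We have now covered all of $G'$ and part of $R$ by edge-disjoint cells. Let $L$ be the rest of $R$. It is obtained from $G-A'$ by removing cells, so it is divisible. Hence $A'+L$ is decomposable, and this completes a decomposition of $G$.
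\end{proof}

\section{Existence}\label{exsect}

Here we return to rectangles. Put $k_0=k_0(2)$.

\begin{thm}\label{existence}
Let $k\ge k_0$ and $v=nk+m$, where $n\ge1$ and $0<m<k$. A $k\times v$ double Youden rectangle exists if and only if a $(v,k,\lambda)$-SBIBD and a $(k,m,\mu)$-SBIBD exist. Moreover, any two such designs are the column design and the row design of a double Youden rectangle.
\end{thm}
\begin{proof}
The condition is necessary by DY2 and DY5. The rest follows from Lemma~\ref{translate} and Theorem~\ref{decomp}.
\end{proof}

Since $v\le k^2$, only finitely many pairs of designs are not covered. If $\lambda$ divides $k-1$ then $m=1$, and if $k=2\lambda$ then $m=k-1$. In these cases the row design is trivial.

\begin{cor}
Every $(v,k,\lambda)$-SBIBD with $k\ge k_0$, in which $\lambda$ divides $k-1$ or $k=2\lambda$, is the column design of a DYR.
\end{cor}

We list some of the resulting families, always assuming that there are at least $k_0$ rows.

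\medskip\noindent\textbf{Projective planes and spaces.} Every projective plane of order $q$, Desarguesian or not, gives a $(q+1)\times(q^2+q+1)$ DYR. More generally, for $d\ge2$ the points and hyperplanes of $\mathrm{PG}(d,q)$ give a DYR of size
$$\frac{q^d-1}{q-1}\times\frac{q^{d+1}-1}{q-1}.$$

\medskip\noindent\textbf{Hadamard designs.} Every Hadamard matrix of order $4u$ gives DYRs of sizes $(2u-1)\times(4u-1)$ and $2u\times(4u-1)$.

\medskip\noindent\textbf{A family with non-trivial row design.} Let $d$ be odd. The complements of the hyperplanes of $\mathrm{PG}(d,3)$ form a design with $k=3^d$ and $m=(3^d-1)/2$. The Paley design over the field of order $3^d$ can serve as row design, so there is a $3^d\times(3^{d+1}-1)/2$ DYR.

\medskip
Taking $t>2$ gives multi-layered rectangles.

\begin{thm}
Fix $t\ge2$, and let $k$ be sufficiently large in terms of $t$. Every $(v,k,\lambda)$-SBIBD with $v=sk\pm1$, for an integer $s$, can be arranged as a Youden square carrying $t-1$ further alphabets of size $k$, each of which satisfies DY3 and DY4. Among the $t$ factors formed by the rows and these alphabets, any two have incidence matrix $sJ\pm I$.
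\end{thm}
\begin{proof}
Identify each colour part with $\{1,\dots,k\}$, and take $M=sJ\pm I$ between any two of them. The number of cells through an edge is a sum, over the choices of the remaining vertices, of products of entries of $M$. For all but a proportion $O(1/k)$ of the choices, every entry in the product is $s=(1+O(1/k))v/k$. The other products are within a constant factor of these. So every edge lies in $(1+O(1/k))D$ cells, and $G$ is nearly regular. Apply Theorem~\ref{decomp}, and read the decomposition as in Lemma~\ref{translate}.
\end{proof}

\section{Prescribed Youden squares}\label{dssect}

Our proof chooses the rows and the Greek letters together. One might hope instead to add Greek letters to a given Youden square, the natural candidate being the square developed from a difference set. The summation argument of Hall~\cite{Hall} shows that this can fail for arbitrarily large $k$.

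\begin{prop}
Let $X$ be a $(v,k,\lambda)$-difference set in an additive abelian group, where $k\ge2$ and $v=sk\pm1$. The Youden square with entry $x+g$ in row $x\in X$ and column $g$ cannot be extended to a DYR.
\end{prop}
\begin{proof}
Suppose that it can. By DY5, each Greek letter $j$ occurs $s\pm1$ times in one row $x_j$ and $s$ times in every other row, and the $x_j$ are distinct. The positions holding $j$ meet every column once and every Latin letter once. Subtracting the sum of their column indices from the sum of their Latin letters gives $s\sum_{x\in X}x\pm x_j=0$. Hence all $x_j$ are equal, a contradiction.
\end{proof}

We have not computed $k_0$, and the value given by our proof would be very large. The examples $3\times4$ and $3\times7$ show that some lower bound on $k$ is needed, which leaves the following question.

\begin{quest}
Does Theorem~\ref{existence} hold with $k_0=4$?
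\end{quest}

\begin{thebibliography}{99}

\bibitem{Bailey89} R.~A. Bailey, Designs: mappings between structured sets, in \emph{Surveys in Combinatorics 1989}, Cambridge Univ. Press, 1989, 22--51.

\bibitem{Bailey17} R.~A. Bailey, Relations among partitions, in \emph{Surveys in Combinatorics 2017}, Cambridge Univ. Press, 2017, 1--86.

\bibitem{BKLOT} B. Barber, D. K\"uhn, A. Lo, D. Osthus and A. Taylor, Clique decompositions of multipartite graphs and completion of Latin squares, \emph{J. Combin. Theory Ser. A} 151 (2017), 146--201.

\bibitem{Benes} V.~E. Bene\v s, \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}, Academic Press, 1965.

\bibitem{BJL} T. Beth, D. Jungnickel and H. Lenz, \emph{Design Theory}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{Clarke} G.~M. Clarke, A second set of treatments in a Youden square design, \emph{Biometrics} 19 (1963), 98--104.

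\bibitem{DP} M. Delcourt and L. Postle, Refined absorption: a new proof of the existence conjecture, arXiv:2402.17855.

\bibitem{EGJ} S. Ehard, S. Glock and F. Joos, Pseudorandom hypergraph matchings, \emph{Combin. Probab. Comput.} 29 (2020), 868--885.

\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, \emph{Mem. Amer. Math. Soc.} 284 (2023), no.~1406.

\bibitem{HSS} B. Haeupler, B. Saha and A. Srinivasan, New constructive aspects of the Lov\'asz local lemma, \emph{J. ACM} 58 (2011), Art.~28.

\bibitem{Hall} M. Hall, Jr., A combinatorial problem on abelian groups, \emph{Proc. Amer. Math. Soc.} 3 (1952), 584--587.

\bibitem{HPF} A. Hedayat, E.~T. Parker and W.~T. Federer, The existence and construction of two families of designs for two successive experiments, \emph{Biometrika} 57 (1970), 351--355.

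\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{Keevash} P. Keevash, The existence of designs II, arXiv:1802.05900.

\bibitem{LP} T. Lesgourgues and L. Postle, A combinatorial proof of Hilton's conjecture and beyond, arXiv:2609.28966.

\bibitem{Preece66} D.~A. Preece, Some row and column designs for two sets of treatments, \emph{Biometrics} 22 (1966), 1--25.

\bibitem{Preece82} D.~A. Preece, Some partly cyclic $13\times4$ Youden `squares' and a balanced arrangement for a pack of cards, \emph{Utilitas Math.} 22 (1982), 255--263.

\bibitem{Preece94} D.~A. Preece, Double Youden rectangles---an update with examples of size $5\times11$, \emph{Discrete Math.} 125 (1994), 309--317.

\bibitem{PM} D.~A. Preece and J.~P. Morgan, Multi-layered Youden rectangles, \emph{J. Combin. Des.} 25 (2017), 75--84.

\bibitem{PVP} D.~A. Preece, B.~J. Vowden and N.~C.~K. Phillips, Double Youden rectangles of sizes $p\times(2p+1)$ and $(p+1)\times(2p+1)$, \emph{Ars Combin.} 51 (1999), 161--171.

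\bibitem{SH} C.~A.~B. Smith and H.~O. Hartley, The construction of Youden squares, \emph{J. Roy. Statist. Soc. Ser. B} 10 (1948), 262--263.

\bibitem{Vowden94} B.~J. Vowden, Infinite series of double Youden rectangles, \emph{Discrete Math.} 125 (1994), 385--391.

\bibitem{Vowden00} B.~J. Vowden, A new infinite series of double Youden rectangles, \emph{Ars Combin.} 56 (2000), 133--145.

\end{thebibliography}

\end{document}
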